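\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\hb}{\llbracket\hbar\rrbracket}
\newcommand{\ML}{\Lambda^1_{[\kappa]}(Q)}
\newcommand{\unsym}{\mathrm{unsym}}
\newcommand{\psym}{\mathrm{psym}}
\newcommand{\sym}{\mathrm{sym}}

\title[Viterbo's theorem for multiple particles]{Viterbo's isomorphism theorem for multiple particles on an arbitrary closed manifold}
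\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D40; Secondary 55P50, 53D37.}

\begin{document}

\begin{abstract}
Krutowski and Yuan proved that the Heegaard Floer symplectic cohomology of $T^*Q$ is the homology of the free multiloop complex of $Q$, provided that $Q$ is orientable and spin. We prove such an isomorphism for every closed manifold $Q$, every number of particles and every background class. The multiloop complex is twisted by a local system, together with an isomorphism that carries it across each switching of strands. We show that the twist cannot be omitted.

For an arbitrary Liouville domain, we show that the two versions of Heegaard Floer symplectic cohomology differ by an explicit free module and share a fully symmetrized summand. We also show that generation of the wrapped higher-dimensional Heegaard Floer category by cotangent fibers follows from its undeformed case.
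\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Viterbo's theorem \cite{Vit} identifies the symplectic cohomology of a cotangent bundle $T^*Q$ with the homology of the free loop space $\Lambda Q$. Kragh \cite{Kra} discovered that in this form the statement can fail when $Q$ is not spin. It was corrected for oriented manifolds in \cite{Abo11, AS}. Abouzaid \cite{Abo15} then proved it for every closed manifold, with loop homology taken in a rank one local system $\eta$. For recent refinements to spectra, which also concern a single loop, see \cite{Bla}.

Krutowski and Yuan \cite{KY} introduced a version of symplectic cohomology for $\kappa$ identical particles in a Liouville domain $M$ of dimension $2n$. Their \emph{Heegaard Floer symplectic cohomology} is the closed string counterpart of the higher-dimensional Heegaard Floer homology of \cite{CHT}. It is generated by tuples of orbits of total period $\kappa$. The differential counts curves that cover the cylinder $\kappa$ times, and each branch point contributes a variable $\hbar$ of degree $2-n$. There is an unsymmetrized version $SH^*_{\kappa,\unsym}(M)$ and a partially symmetrized version $SH^*_{\kappa,\psym}(M)$.

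For $M=T^*Q$ they also defined the \emph{free multiloop complex}. Its differential counts Morse flow lines in the space $\ML$ of multiloops, along which two strands may be switched at a point where they meet. They proved that it computes $SH^*_{\kappa,\unsym}(T^*Q)$ when $Q$ is orientable and $w_2(TQ)=0$ \cite[Theorem 1.2]{KY}. They left open the extension, with twisted coefficients, to $w_2(TQ)\neq0$. We remove both hypotheses.

Throughout, $Q$ is a closed connected manifold of dimension $n\ge2$, and coefficients are rational. A class $\beta\in H^2(Q;\Z/2)$ transgresses to a local system $\nu_\beta$ on loops, which may be used to twist either theory.

\begin{theorem}[Theorems~\ref{thm-chain} and~\ref{thm-iso}]\label{thm-main}
For every $Q$, orientable or not, every $\kappa\ge1$ and every $\beta\in H^2(Q;\Z/2)$, the free multiloop complex is defined with coefficients in $\eta\otimes\nu_\beta$, and there is an isomorphism of graded $\Q[\hbar]$-modules
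\[
SH^*_{\kappa,\unsym}(T^*Q;\beta)\cong HM_{\kappa n-*}\bigl(\ML;\eta\otimes\nu_\beta\bigr).
\]
\end{theorem}

Two difficulties arise when $\kappa\ge2$. First, a switching sends a multiloop $\bm\gamma$ to a multiloop $\bm\gamma'$ in another component of $\ML$, so a local system alone does not tell us how to count it. Second, the locus where two strands meet has normal bundle $N\cong TQ$, so the spaces of flow lines with switchings have no evident orientation. These difficulties cancel each other. We construct a canonical isomorphism
\[
\eta_{\bm\gamma}\cong |N|\otimes\eta_{\bm\gamma'},
\]
where $|N|$ is the orientation line of $N$. It commutes with other switchings, and it matches the degeneration in which a branch point reaches the boundary of a curve.

\begin{corollary}[Propositions~\ref{prop-oriented} and~\ref{prop-vanishing}]\label{cor-main}
Let $\kappa\ge1$.
\begin{enumerate}
\item If $Q$ is oriented, then $SH^*_{\kappa,\unsym}(T^*Q;w_2(TQ))$ is isomorphic, as a graded vector space, to the untwisted multiloop homology $HM_{\kappa n-*}(\ML)$. The latter is nonzero.
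\item For any $Q$, the group $SH^*_{\kappa,\unsym}(T^*Q;\beta)$ vanishes if and only if $\beta+w_2(TQ)$ is nonzero on $\pi_2(Q)$.
\end{enumerate}
\end{corollary}

Part (1) is the extension proposed in \cite{KY}, and for spin manifolds it is their theorem. Together with (2), it shows that for simply connected $Q$ the isomorphism without any twist holds exactly when $Q$ is spin. For $\kappa=1$, the vanishing in (2) goes back to Seidel \cite{Sei10} and Albers, Frauenfelder and Oancea \cite{AFO}.

Krutowski and Yuan expected an algebraic relation between their two versions, and we determine it. For a partition $\bm\mu$ of $\kappa$ with $l$ parts, let $c_{\bm\mu}$ be the number of permutations of cycle type $\bm\mu$. Let $\mathsf H_{\bm\mu}$ be $SH^*(M)^{\otimes l}$ with degrees raised by $n(\kappa-l)$. Permuting the factors that belong to equal parts, with Koszul signs, splits $\mathsf H_{\bm\mu}$ into the invariants $\mathsf H^{\sym}_{\bm\mu}$ and their invariant complement $\mathsf K_{\bm\mu}$.

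\begin{theorem}[Theorems~\ref{thm-unsym} and~\ref{thm-sym}]\label{thm-structure}
For every Liouville domain $M$ with $2c_1(M)=0$, and any background class, there are isomorphisms of graded $\Q[\hbar]$-modules
\begin{align*}
SH^*_{\kappa,\unsym}(M)&\cong SH^*_{\kappa,\psym}(M)\oplus\bigoplus_{\bm\mu}\mathsf H_{\bm\mu}\hb^{\oplus(c_{\bm\mu}-1)},\\
SH^*_{\kappa,\psym}(M)&\cong SH^*_{\kappa,\sym}(M)\oplus\bigoplus_{\bm\mu}\mathsf K_{\bm\mu}\hb .
\end{align*}
Here $SH^*_{\kappa,\sym}(M)$ is the cohomology of a direct summand of the partially symmetrized complex, whose cohomology at $\hbar=0$ is $\bigoplus_{\bm\mu}\mathsf H_{\bm\mu}^{\sym}$.
\end{theorem}

Thus Theorem~\ref{thm-main} also computes the partially and fully symmetrized groups of $T^*Q$, up to explicit free summands. We do not identify the fully symmetrized group with an orbifold Floer theory in the sense of \cite{MSS}.

Our last result concerns the wrapped category $\mathcal W_\kappa(T^*Q)$ of \cite{HTY}.

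\begin{theorem}[Section~\ref{sec-generation}]\label{thm-generation}
Let $Q$ be oriented, and let $F$ be a $\kappa$-tuple of distinct cotangent fibers. An object of the $\hbar$-adically completed category $\mathcal W_\kappa(T^*Q)$ is quasi-isomorphic to a twisted complex of shifts of $F$ whenever this holds at $\hbar=0$.
\end{theorem}

The condition at $\hbar=0$ follows, for every object, from Abouzaid's generation theorem and the K\"unneth theorem for $\kappa$ factors. The latter is written out in the literature for two factors. Granting it for $\kappa$ factors, we obtain \cite[Conjecture 1.4]{KY} for the completed category, with generation in place of split-generation.

\smallskip\noindent{\bf Foundations.}
We use the moduli spaces of \cite{KY}, whose analysis rests in part on \cite{HKTY}. We do not reprove their transversality, compactness or gluing. As in those papers, spaces of curves are understood as Kuranishi replacements when $n\ge3$. The statements we import are Propositions~\ref{input-floer}, \ref{input-morse} and~\ref{input-mixed}, together with the continuation maps recalled in Section~\ref{sec-labels}.

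In \cite{KY}, orientability and the spin condition serve to orient the moduli spaces, to compute a Fredholm index, and to quote the case $\kappa=1$. The proofs of the imported statements use them for nothing else; in charts of the loop space, one works with sections of $\gamma^*TQ$ without trivializing it. We replace those three steps below. The cancellation of boundary nodes against crossings of strands goes back to Ekholm and Shende \cite{ES}. The reduction to $\hbar=0$ is the method of \cite{HTY, KY}.

\smallskip\noindent{\bf Structure of the paper.}
Section~\ref{sec-floer} recalls the Floer complex and sets up orientation lines. Section~\ref{sec-morse} constructs the twisted multiloop complex. Section~\ref{sec-iso} proves Theorem~\ref{thm-main} and completes the proof of Corollary~\ref{cor-main}. Sections~\ref{sec-sym} and~\ref{sec-generation} prove Theorems~\ref{thm-structure} and~\ref{thm-generation}.

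\section{The Floer complex}\label{sec-floer}

\subsection{Curves and weights}
Put $Z=\R_s\times S^1$, with its complex orientation. Inputs are placed at $s=+\infty$. A \emph{labelled cover} is a $\kappa$-sheeted covering $C\to S^1$ with a numbering of the fiber over $0$. It is determined by its monodromy $\sigma\in\mathfrak S_\kappa$. A generator $\bm x$ of the unsymmetrized complex is a map from a labelled cover to the completion $\hat M$. On each component, it is a nondegenerate orbit of a bounded perturbation of a fixed Hamiltonian that is quadratic at infinity \cite[\S2.13]{KY}.

Let $\widetilde{\mathscr M}_b(\bm x,\bm x')$ be the space of pairs $(\pi,v)$. Here $\pi\colon S\to Z$ is a $\kappa$-sheeted cover with $b$ ordered simple branch points and labelled ends. The map $v\colon S\to\hat M$ solves Floer's equation, with input $\bm x$ and output $\bm x'$. We do not divide by translation. For $b=0$ the labels at the two ends must agree, so that we obtain tuples of ordinary Floer cylinders. Each element has the weight
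\[
w_0=1,\qquad w_b=\frac1{b!\,\kappa!}\quad(b>0).
\]
This divides out the order of the branch points and averages over the labels of the output.

Near a neck between two branched levels, the space of covers is replaced by a branched manifold. It has one branch of relative weight $1/\kappa!$ for each labelling of the neck. A neck next to an unbranched level inherits its labels from that level.

\begin{proposition}[{\cite[\S\S2.7--2.10, 2.13]{KY}}]\label{input-floer}
For generic consistent Floer data these spaces are regular. For fixed $\bm x$ and $b$, finitely many curves are rigid modulo translation. The ends of the spaces of dimension one modulo translation are the two-level curves with rigid levels.
\end{proposition}

The ends converging to a given two-level curve have total weight $w_{b_1}w_{b_2}$. Indeed, for $b_1,b_2>0$ we have $\binom{b_1+b_2}{b_1}w_{b_1+b_2}/\kappa!=w_{b_1}w_{b_2}$, and the other cases are immediate.

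\begin{remark}
The factor $1/b!$ is not displayed in the formula for the differential in \cite{KY}. Nor is the factor $1/\kappa!$ for the boundary labels displayed in their formula for the map $\mathcal F$. Both are needed for the weights to multiply, and we include them.
\end{remark}

\subsection{Complete complexes}
For a graded vector space $V$, let $V\hb$ be the graded module whose degree $m$ part is $\prod_{j\ge0}V^{m+(n-2)j}\hbar^j$. Call a complex $K$ of graded $\Q[\hbar]$-modules \emph{complete} if $\hbar$ is injective and $K$ is $\hbar$-adically complete in each degree. Its \emph{reduction} is $K/\hbar K$. The modules $V\hb$ with an $\hbar$-linear differential are complete, as are cones and direct summands of complete complexes.

\begin{lemma}[cf.\ {\cite[\S4.6]{KY}}]\label{lem-complete}
A complete complex is acyclic if and only if its reduction is. A chain map of complete complexes is a quasi-isomorphism if its reduction is.
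\end{lemma}

\begin{proof}
If the reduction is acyclic, a cocycle $c$ can be written as $du_0+\hbar c_1$. Then $c_1$ is a cocycle, since $\hbar$ is injective. Iterating gives $c=d(\sum u_j\hbar^j)$. The converse follows from the long exact sequence of multiplication by $\hbar$. For the last claim, take the cone.
\end{proof}

\subsection{Orientation lines}
A \emph{line} is a free abelian group of rank one with a parity in $\Z/2$. Tensor factors are permuted by the Koszul rule. We write $|V|$, $|P|$ and $|D|$ for the orientation lines of a vector space, a manifold and a Fredholm operator. A complex vector space or complex-linear operator has a canonically trivial even line. For a submanifold $P'\subset P$ with normal bundle $N$ we use $|P|\cong|N|\otimes|P'|$. An isomorphism $L\otimes A\cong L\otimes B$ determines an isomorphism $A\cong B$, and we call this \emph{cancelling} $L$.

By an \emph{operator} we mean a real Cauchy--Riemann operator on a complex vector bundle over a Riemann surface with compact boundary and cylindrical ends. Its asymptotic operators are nondegenerate, and its boundary condition is totally real. We use linear gluing along ends and at boundary nodes. The resulting isomorphisms of lines are continuous in families and associative, and gluing along ends preserves complex orientations. See \cite{FH}, \cite[Section 11]{Sei08}, \cite[Section 2]{WW} and \cite[Appendix B]{She}.

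Let $E$ be a real vector bundle over a closed oriented $1$-manifold $C$. Choose a nondegenerate complex-linear asymptotic operator $B$ on $E\otimes\C$. Choose an operator $D_{E,B}$ on $[0,\infty)\times C$ with input $B$ and boundary condition $E$, and put
\[
\eta(E)=|D_{E,B}|.
\]
For fixed $B$ the choices form a convex set. Two choices of $B$ are related by gluing on a complex-linear operator over $\R\times C$, whose line is trivial. By associativity, these identifications compose correctly. Hence $\eta(E)$ is well defined and varies continuously with $E$. It is the tensor product of the lines of the components of $C$.

In the same way, for a nondegenerate asymptotic operator $A$, let $o_A$ be the line of an operator on $\R\times C$ with complex-linear input and output $A$. It is canonically trivial if $A$ is complex-linear. For a tuple of orbits we obtain a line $o_{\bm x}$. Capping the input with complex-linear operators on discs identifies it with the usual orientation line.

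\begin{lemma}\label{lem-theta}
An operator $D$ with input $A^+$, output $A^-$ and boundary condition $E$ determines an isomorphism
\[
\Theta_D\colon |D|\otimes o_{A^+}\longrightarrow\eta(E)\otimes o_{A^-},
\]
continuously in families. If $D_1$ has no boundary and its output is glued to the input of $D_2$, then $\Theta_{D_2\#D_1}=\Theta_{D_2}\circ(1\otimes\Theta_{D_1})$.
\end{lemma}

\begin{proof}
Glue the operator defining $o_{A^+}$ to the input of $D$. The result has complex-linear input, output $A^-$ and boundary condition $E$. A second operator with these data is obtained as follows. Replace the boundary by output ends, take a complex-linear operator on the resulting surface, and glue on the operators defining $\eta(E)$ and $o_{A^-}$.

The two operators are homotopic through a contractible space of choices. Trivializing the line of the complex-linear piece gives $\Theta_D$. Changing the auxiliary asymptotic operators inserts complex-linear cylinders, and so does not change $\Theta_D$. For $D_2\#D_1$ we may take the complex-linear piece to be the gluing of those for $D_2$ and $D_1$. This proves the last assertion.
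\end{proof}

\subsection{The differential}\label{sec-differential}
The space of covers is a covering of the configuration space of $b$ points in $Z$. It therefore has even dimension and a complex orientation. If $D_v$ is the linearization at $v$ for a fixed cover, this gives $|\widetilde{\mathscr M}_b|\cong|D_v|$. Lemma~\ref{lem-theta} now yields
\[
\epsilon\colon|\widetilde{\mathscr M}_b(\bm x,\bm x')|\otimes o_{\bm x}\longrightarrow o_{\bm x'}.
\]
Let $e$ be the generator of upward translation. On $SC^*_{\kappa,\unsym}(M)=(\bigoplus_{\bm x}o_{\bm x}\otimes\Q)\hb$, the differential is the sum of the maps $w_b\hbar^b\,\epsilon(e\otimes\cdot\,)$ over the curves that are rigid modulo translation. The usual sign argument for $d^2=0$ is recalled in Proposition~\ref{prop-d2}.

Koszul signs always refer to the parity of a line, which need not be its degree modulo $2$. The variable $\hbar$ is central. In \cite{KY} it anticommutes with $d$ when $n$ is odd. One passes to that convention by multiplying $\bm x\hbar^j$ by $(-1)^{jp}$, where $p$ is the parity of $o_{\bm x}$.

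To include a background class, fix a singular cocycle $\beta$ with values in $\Z/2$. For a map $f$ from a closed $1$-manifold $C$, let $\nu_\beta(f)$ be the even line generated by the mod $2$ fundamental cycles $z$ of $C$, with the relations
\[
[z+\partial c]=(-1)^{\beta(f_*c)}[z].
\]
The same formula, with $c$ a fundamental chain of a cobordism, associates an isomorphism of these lines to any map from the cobordism. This isomorphism is homotopy invariant and multiplicative under composition of cobordisms. We define $SC^*_{\kappa,\unsym}(M;\beta)$ by replacing $o_{\bm x}$ with $o_{\bm x}\otimes\nu_\beta(\bm x)$ and letting each curve act on the second factor in this way.

\subsection{The grading on a cotangent bundle}
Identify $T(T^*Q)$ with the pullback of $TQ\otimes\C$. Each orbit $x$ projects to a loop $\gamma$ in $Q$. Let $\mu(x)$ be the index of a half-cylinder operator with input the asymptotic operator of $x$ and boundary condition $\gamma^*TQ$. If $\gamma$ preserves orientation, this is the Conley--Zehnder index used in \cite{KY}. Let $\mu(\bm x)$ be the sum over the components, and put $|\bm x|=\kappa n-\mu(\bm x)$.

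\begin{lemma}\label{lem-index}
Suppose that $v\colon S\to T^*Q$ has input $\bm x$, output $\bm x'$ and boundary on the zero section. The output or the boundary may be empty. Then
\[
\ind D_v=n\chi(S)+\mu(\bm x)-\mu(\bm x').
\]
\end{lemma}

\begin{proof}
If $E$ is a real bundle of rank $n$ on a compact bordered surface, the pair $(E\otimes\C,E|_\partial)$ has Maslov index zero, because $(\det E)^{\otimes2}$ is trivial on the whole surface. Its Fredholm index is therefore $n\chi$. Applying this to an annulus shows that the half-cylinder with \emph{output} $x$ has index $-\mu(x)$. Now cap all ends of $S$ with half-cylinders and apply the same fact to the pullback of $TQ$.
\end{proof}

Since $\chi(S)=-b$ and the covers have $2b$ parameters, the dimension formulas of \cite{KY} hold for every $Q$.

\section{The twisted free multiloop complex}\label{sec-morse}

\subsection{The local system}
A \emph{multiloop} is a map $\bm\gamma\colon C\to Q$ of class $W^{1,2}$ from a labelled cover. Multiloops form the space $\ML$, which is the disjoint union over $\sigma\in\mathfrak S_\kappa$ of products of loop spaces, one for each cycle of $\sigma$. Put
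\[
\eta_{\bm\gamma}=\eta(\bm\gamma^*TQ).
\]
This is a local system on $\ML$. It does not involve the labels, so every relabelling acts on it canonically.

\begin{lemma}\label{lem-monodromy}
On a single loop $\gamma$, the line $\eta$ has parity $n+\langle w_1,\gamma\rangle$. Let $f\colon S^1\times S^1\to Q$ be a loop of loops starting at $\gamma$, and let $\alpha$ be the track of the base point. The monodromy of $\eta\otimes\nu_\beta$ along $f$ is $-1$ to the power
\begin{equation}\label{eq-monodromy}
\langle f^*(w_2+\beta),[S^1\times S^1]\rangle+(1+\langle w_1,\gamma\rangle)\langle w_1,\alpha\rangle .
\end{equation}
Here $w_i=w_i(TQ)$.
\end{lemma}

\begin{proof}
The bundle $f^*TQ\otimes\C$ is trivial, since its first Chern class is torsion. It therefore extends over a solid torus. By Lemma~\ref{lem-theta}, $\eta$ is the orientation line of the resulting family of operators on the disc. The parity follows from the Riemann--Roch formula. For $\beta=0$, \eqref{eq-monodromy} is the formula for the first Stiefel--Whitney class of such a family \cite[Lemma 11.7]{Sei08}, \cite[Theorem 1.1]{Geo}. The contribution of $\beta$ follows from the definition of $\nu_\beta$.
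\end{proof}

\subsection{The switching isomorphism}
Let $p_1\ne p_2$ be points of $C$, and suppose that the fibers $E_{p_1}$ and $E_{p_2}$ are identified. Put
\[
N=(E_{p_1}\oplus E_{p_2})/\text{diagonal}.
\]
Cut $C$ at $p_1$ and $p_2$, and rejoin the ends in the other way compatible with the orientation. This gives a bundle $E'\to C'$.

Let $D$ be an operator with boundary condition $E$ and no outputs. Let $D^\times$ be its restriction to the sections that agree at $p_1$ and $p_2$. Smoothing this boundary node gives an operator $D'$ with boundary condition $E'$. We obtain
\begin{equation}\label{eq-node}
|D|\cong|N|\otimes|D^\times|\cong|N|\otimes|D'|.
\end{equation}

\begin{definition}
The \emph{switching isomorphism}
\[
\mathsf s\colon\eta(E)\longrightarrow|N|\otimes\eta(E')
\]
is \eqref{eq-node} for $D=D_{E,B}$, followed by $1\otimes\Theta_{D'}$.
\end{definition}

The definition uses neither an orientation of $E$ nor an order on $\{p_1,p_2\}$. It is continuous in families, and it is the identity on the components of $C$ that contain neither point.

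\begin{lemma}\label{lem-switch}
The isomorphism $\mathsf s$ is independent of $B$ and has the following properties.
\begin{enumerate}
\item For every $D$ as above, \eqref{eq-node} identifies $\mathsf s\circ\Theta_D$ with $1\otimes\Theta_{D'}$.
\item Consider two disjoint pairs of points, with quotient spaces $N_1$ and $N_2$, and let $E''$ be the result of switching at both. The two composites
\[
\eta(E)\to|N_1|\otimes|N_2|\otimes\eta(E''),\qquad
\eta(E)\to|N_2|\otimes|N_1|\otimes\eta(E'')
\]
differ by the Koszul symmetry.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Stretch a neck parallel to the boundary. This deforms $D$ to $D_{E,B}\#D_1$, where $D_1$ has no boundary. The node lies in the first piece. By associativity of gluing, \eqref{eq-node} for $D$ is then \eqref{eq-node} for $D_{E,B}$, tensored with the identity of $|D_1|$. By Lemma~\ref{lem-theta},
\[
\Theta_D=\Theta_{D_{E,B}}\circ(1\otimes\Theta_{D_1}),\qquad
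\Theta_{D'}=\Theta_{D'_{E,B}}\circ(1\otimes\Theta_{D_1}).
\]
The claim is now the definition of $\mathsf s$. Taking for $D$ the half-cylinder operator with another choice of $B$ proves independence of $B$.

(2) Start from $D=D_{E,B}$, and use (1) to compute the second switching with $D'$. Each composite then imposes the two matching conditions on $D$, smooths the two nodes, and applies $\Theta$. The order of smoothing is irrelevant, by associativity. Imposing both conditions contributes the factor $|N_1\oplus N_2|$. The two orders identify it with $|N_1|\otimes|N_2|$ and with $|N_2|\otimes|N_1|$, respectively.
\end{proof}

Suppose now that two strands of $\bm\gamma$ meet over $\theta\in S^1$. For $E=\bm\gamma^*TQ$, the space $N$ is the normal space to the locus in $S^1\times\ML$ where these strands meet. The switching map of \cite[\S3.2]{KY} performs the above surgery after a monotone reparametrization fixing $\theta$. We transport $\eta$ along the linear homotopy from the identity to that reparametrization. This gives $\mathsf s\colon\eta_{\bm\gamma}\to|N|\otimes\eta_{\bm\gamma'}$ for the switched multiloop $\bm\gamma'$.

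The saddle cobordism from $C$ to $C'$ retracts onto the graph $C/(p_1\sim p_2)$, and so maps to $Q$. We use it to identify $\nu_\beta(\bm\gamma)$ with $\nu_\beta(\bm\gamma')$.

\subsection{Morse flow lines with switchings}
Fix an action functional and a pseudo-gradient on $\ML$ as in \cite[\S3.1]{KY}. A \emph{flow line with $\ell$ switchings} consists of $\ell$ ordered distinct points $(s_k,\theta_k)\in Z$ and a path of multiloops, run in the direction of decreasing $s$. Away from the heights $s_k$, it follows a perturbation of the pseudo-gradient. At height $s_k$, two chosen strands meet over $\theta_k$ and are switched. The result is then relabelled by an arbitrary permutation.

Let $\widetilde{\mathcal M}_\ell(\bm\gamma,\bm\gamma')$ be the space of such flow lines between two critical multiloops. Each has the weight
\[
w'_\ell=\frac1{\ell!\,(\kappa!)^\ell}.
\]

\begin{proposition}[{\cite[\S\S3.3--3.4]{KY}}]\label{input-morse}
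For generic universal perturbation data, $\widetilde{\mathcal M}_\ell(\bm\gamma,\bm\gamma')$ is transversely cut out, of dimension $\ind\bm\gamma-\ind\bm\gamma'-(n-2)\ell$. For fixed $\bm\gamma$ and $\ell$, finitely many flow lines are rigid modulo translation. The spaces of dimension one modulo translation have the following ends:
\begin{enumerate}[(a)]
\item two-level flow lines, each with total weight the product of the weights of its levels;
\item flow lines with two switchings at the same height and at different angles;
\item flow lines with a switching at an endpoint of the interval $0\le\theta\le1$ that parametrizes $S^1$.
\end{enumerate}
The ends of type (b) are matched in pairs by performing the two switchings in the opposite order. Those of type (c) are matched by identifying $\theta=0$ with $\theta=1$. Matched ends have the same weight and the same underlying unlabelled flow line.
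\end{proposition}

\subsection{The differential}
Let $P$ be a manifold with a map to $\ML$, and let $\lambda$ be a line. An \emph{$\eta$-orientation of $P$ with source $\lambda$} is a continuous isomorphism $|P|\otimes\lambda\cong\eta$ over $P$.

For a critical multiloop, put $\lambda_{\bm\gamma}=|W^u(\bm\gamma)|^{-1}\otimes\eta_{\bm\gamma}$. The unstable manifold $W^u(\bm\gamma)$ has a tautological $\eta$-orientation with source $\lambda_{\bm\gamma}$. An $\eta$-orientation can be followed through four operations.
\begin{enumerate}[(O1)]
\item Flowing and reparametrizing act by parallel transport. Relabelling acts canonically.
\item Multiplying $P$ by a region of $Z^\ell$ uses the complex orientation of $Z^\ell$.
\item Let $P'\subset P$ be the locus where two strands meet over the angle of a switching point. Then
\[
|N|\otimes|P'|\otimes\lambda\cong|P|\otimes\lambda\cong\eta\xrightarrow{\ \mathsf s\ }|N|\otimes\eta',
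\]
where $\eta'$ is the line of the switched multiloop. Cancelling $|N|$ gives an $\eta$-orientation of the switched family.
\item Let $X\subset P$ be the preimage of the stable manifold $W^s(\bm\gamma')$. It is cooriented by $|W^u(\bm\gamma')|$, and transport along the flow gives $\eta\cong|W^u(\bm\gamma')|\otimes\lambda_{\bm\gamma'}$ on $X$. Cancelling $|W^u(\bm\gamma')|$ gives
\[
\epsilon_X\colon|X|\otimes\lambda\longrightarrow\lambda_{\bm\gamma'}.
\]
\end{enumerate}
These operations only involve linearizations. They remain meaningful when $|P|$ is read as the orientation line of the linearized equations defining $P$. In particular, they apply to Kuranishi replacements.

The space $\widetilde{\mathcal M}_\ell(\bm\gamma,\bm\gamma')$ is obtained from $W^u(\bm\gamma)$ by (O2), then $\ell$ applications of (O1) and (O3), and finally (O4). We therefore have
\[
\epsilon\colon|\widetilde{\mathcal M}_\ell(\bm\gamma,\bm\gamma')|\otimes\lambda_{\bm\gamma}\longrightarrow\lambda_{\bm\gamma'}.
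\]
A flow line also sweeps out a cobordism made of cylinders and saddles, which transports $\nu_\beta$.

\begin{definition}
The \emph{twisted free multiloop complex} is
\[
CM_*\bigl(\ML;\eta\otimes\nu_\beta\bigr)=\Bigl(\bigoplus_{\bm\gamma}\lambda_{\bm\gamma}\otimes\nu_\beta(\bm\gamma)\otimes\Q\Bigr)\hb ,
\]
where $\bm\gamma\hbar^j$ has homological degree $\ind\bm\gamma+(n-2)j$. Its differential $\partial$ is the sum, over the flow lines that are rigid modulo translation, of the maps $w'_\ell\hbar^\ell\,\epsilon(e\otimes\cdot\,)$ tensored with the transport of $\nu_\beta$.
\end{definition}

\begin{lemma}\label{lem-gluing}
Let $P$ be an $\eta$-oriented family. Let $X_1$, $X_2$ and $X$ be the spaces of flow lines with switchings from $P$ to $\bm\gamma''$, from $\bm\gamma''$ to $\bm\gamma'$, and from $P$ to $\bm\gamma'$. Near a broken flow line, gluing identifies $|X|$ with $|X_2|\otimes|X_1|$, and
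\[
\epsilon_X=\epsilon_{X_2}\circ(1\otimes\epsilon_{X_1}).
\]
\end{lemma}

\begin{proof}
Choose a height between the two levels at which the glued flow lines are close to $\bm\gamma''$. Let $P_1$ be the family obtained from $P$ by making the upper switchings and flowing down to this height. It meets $W^s(\bm\gamma'')$ transversely in $X_1$. By the inclination lemma, it is locally a bundle over $X_1$ whose fibers are $C^1$-close to a disc in $W^u(\bm\gamma'')$. By (O4), its $\eta$-orientation is
\[
|W^u(\bm\gamma'')|\otimes|X_1|\otimes\lambda\xrightarrow{1\otimes\epsilon_{X_1}}|W^u(\bm\gamma'')|\otimes\lambda_{\bm\gamma''}\cong\eta .
\]
The remaining operations cut the fibers just as they cut $W^u(\bm\gamma'')$ to produce $X_2$. They act on the leftmost tensor factor, and so introduce no further sign. The positions of the lower switchings contribute an even oriented factor, whose place is irrelevant.
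\end{proof}

\begin{proposition}\label{prop-d2}
We have $\partial^2=0$.
\end{proposition}

\begin{proof}
First take $\beta=0$. Let $X$ be a two-dimensional space of flow lines, and write $|X|\cong|\R e|\otimes|X/\R|$. At each end of $X/\R$, the outward direction and $\epsilon_X$ give a map $\lambda_{\bm\gamma}\to\lambda_{\bm\gamma'}$. The weighted sum of these maps is zero.

At an end of type (a), let $e_1$ and $e_2$ translate the upper and the lower level. Then $e=e_1+e_2$, the vector $e_1$ points outward, and $e_2\wedge e_1=e\wedge e_1$. By Lemma~\ref{lem-gluing}, these ends contribute the terms of $\partial^2$.

Two matched ends of type (b) approach a wall $s_j=s_k$ in $Z^\ell$ from opposite sides. On the wall they are cut out by the same equations, imposed in the two possible orders. Changing the order changes the isomorphism $|P|\cong|N_1|\otimes|N_2|\otimes|P''|$ by the Koszul symmetry. By Lemma~\ref{lem-switch}(2), it changes the composite switching isomorphism in the same way. After cancellation in (O3), the two orders thus give the same $\eta$-orientation. The outward normals are opposite, so the two ends cancel.

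Two matched ends of type (c) approach the wall $\theta_k=0$ from opposite sides. They differ only in their labels, on which $N$, $\eta$ and $\mathsf s$ do not depend. They cancel as well.

For general $\beta$, the transport of $\nu_\beta$ is locally constant on $X$ and multiplicative at broken flow lines. It agrees at matched ends, since they sweep out the same chain. The same cancellations therefore hold.
\end{proof}

\subsection{Oriented manifolds}
Suppose that $Q$ is oriented. We first describe the untwisted complex, including its signs. Attach to each loop a symbol $\omega$ of parity $n$, and order the symbols by the Koszul rule. At a switching, order the two points $p_1,p_2$. The map $(\xi_1,\xi_2)\mapsto\xi_1-\xi_2$ then gives an orientation $\mathfrak n$ of $N$. A switching either joins two loops or cuts one into two, and we use the rules
\begin{equation}\label{eq-untwisted}
\omega_1\otimes\omega_2\longmapsto\mathfrak n\otimes\omega,\qquad
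\omega\longmapsto\mathfrak n\otimes\omega_1\otimes\omega_2 .
\end{equation}
In a join, $\omega_i$ belongs to the loop through $p_i$. In a cut, $\omega_1$ belongs to the arc from $p_1$ to $p_2$. Both rules are unchanged when $p_1$ and $p_2$ are exchanged.

Using these rules in place of $(\eta,\mathsf s)$ defines $CM_*(\ML)$. For even $n$, they just coorient the switching locus by the orientation of $Q$, as in \cite[\S3.3]{KY}. For odd $n$, that coorientation depends on the order of the strands. The symbols $\omega$ then supply the signs of the relabellings, which are not specified in \cite{KY}.

\begin{proposition}\label{prop-oriented}
If $Q$ is oriented, then $CM_*(\ML;\eta\otimes\nu_{w_2})$ and $CM_*(\ML)$ are isomorphic complexes of graded vector spaces. Their homology is nonzero.
\end{proposition}

\begin{proof}
Pull $TQ$ back from a simply connected Grassmannian $G$ of oriented $n$-planes. Pull the cocycle representing $w_2$ back from $G$ too. The lines and switching isomorphisms are then pulled back from $G$.

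The space $\Lambda G$ is connected. By the formula in Lemma~\ref{lem-monodromy}, which holds for any real bundle, $\eta\otimes\nu_{w_2}$ is trivial on it and has parity $n$. Choose a generator $\omega$. It is invariant under orientation-preserving reparametrizations, since these form a connected group. The space of maps from a figure eight to $G$ is also connected. Hence the switching isomorphism is given by \eqref{eq-untwisted}, multiplied by a constant sign $\varepsilon_+$ for joins and a constant sign $\varepsilon_-$ for cuts.

If $\bm\gamma$ has $l$ loops, multiply $\bm\gamma\hbar^j$ by
\[
\varepsilon_+^{\lfloor(j-l)/2\rfloor}\,\varepsilon_-^{\lfloor(j+l)/2\rfloor}.
\]
A join raises $j-l$ by two and preserves $j+l$. A cut preserves $j-l$ and raises $j+l$ by two. This change of basis therefore removes both signs. Finally, the reduction of $CM_*(\ML)$ computes the ordinary homology of $\ML$, which is nonzero. Now apply Lemma~\ref{lem-complete}.
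\end{proof}

\section{The isomorphism between the Floer and multiloop complexes}\label{sec-iso}

\subsection{The mixed moduli space}
Let $\mathcal P_b(\bm x)$ be the space of pairs $(\pi,v)$ of the following kind. The map $\pi\colon S\to[0,\infty)\times S^1$ is a $\kappa$-sheeted cover with $b$ ordered simple branch points, labelled at the end and on the boundary. The map $v\colon S\to T^*Q$ solves Floer's equation, with input $\bm x$ and boundary on the zero section. For $b=0$ the two labellings must agree. Restriction to the boundary, reparametrized as in \cite[\S4.3]{KY}, gives a multiloop.

The \emph{mixed moduli space} $\mathcal T_{b,\ell}(\bm x,\bm\gamma)$ consists of such a curve followed by a flow line to $\bm\gamma$ with $\ell$ switchings in the region $s\le0$. Its elements have weight $w_bw'_\ell$.

\begin{proposition}[{\cite[\S\S4.3--4.5]{KY}}]\label{input-mixed}
For generic universal data, $\mathcal T_{b,\ell}(\bm x,\bm\gamma)$ is regular, of dimension $\mu(\bm x)-\ind\bm\gamma-(n-2)(b+\ell)$. For fixed $\bm x$, $b$ and $\ell$ there are finitely many rigid elements. The ends of the one-dimensional spaces are the following:
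\begin{itemize}
\item configurations broken at a tuple of orbits or at a critical multiloop, with total weight the product of the weights of the levels;
\item the matched ends (b) and (c) of Proposition~\ref{input-morse};
\item \emph{Type I} ends, where one branch point reaches $s=0$ and the curve acquires a boundary node;
\item \emph{Type II} ends, where one switching reaches $s=0$.
\end{itemize}
Normalizing the node and regarding it as a switching identifies the Type I configurations of $\mathcal T_{b+1,\ell}$ with the Type II configurations of $\mathcal T_{b,\ell+1}$, up to orderings and intermediate labels. Every such configuration occurs as an end on both sides. On the Type I side, the nearby curves are obtained by smoothing the node.
\end{proposition}

The dimension formula uses Lemma~\ref{lem-index}. Let us check that the weights on the two sides agree. After forgetting the orderings, a Type I configuration has weight $(\kappa!)^{-\ell-1}$. For $b=0$ it corresponds to one Type II configuration of the same weight. For $b>0$ it corresponds to $\kappa!$ of them, one for each labelling of the boundary before the switching, and each has weight $(\kappa!)^{-\ell-2}$.

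\subsection{Chain map}
The complex orientation of the space of covers gives $|\mathcal P_b(\bm x)|\cong|D_v|$. Thus $\Theta_{D_v}$ is an $\eta$-orientation of $\mathcal P_b(\bm x)$ with source $o_{\bm x}$. Applying (O1)--(O4) gives
\[
\epsilon\colon|\mathcal T_{b,\ell}(\bm x,\bm\gamma)|\otimes o_{\bm x}\longrightarrow\lambda_{\bm\gamma}.
\]
Define
\[
\mathcal F\colon SC^*_{\kappa,\unsym}(T^*Q;\beta)\longrightarrow CM_{\kappa n-*}\bigl(\ML;\eta\otimes\nu_\beta\bigr)
\]
as the sum, over the rigid elements, of the maps $w_bw'_\ell\,\hbar^{b+\ell}\epsilon$ tensored with the transport of $\nu_\beta$. It has the stated degree by Proposition~\ref{input-mixed}.

\begin{theorem}\label{thm-chain}
The map $\mathcal F$ is a chain map.
\end{theorem}

\begin{proof}
We sum over the ends of the one-dimensional mixed spaces, with $b+\ell$ fixed. The factor $\nu_\beta$ is treated as in Proposition~\ref{prop-d2}, so we take $\beta=0$. The ends of types (b) and (c) cancel as they did there.

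\emph{Broken ends.} Suppose that a Floer curve in a space $X_1$ escapes upward, leaving a mixed configuration in a space $X_2$. By Lemma~\ref{lem-theta}, the $\eta$-orientation of the glued curves is the composite of $1\otimes\epsilon_{X_1}$ with the $\eta$-orientation of the lower curves. The operations (O1)--(O4) act on the left factor, so $\epsilon=\epsilon_{X_2}\circ(1\otimes\epsilon_{X_1})$. The outward direction is the upward translation $e_1$. These ends contribute $\mathcal F\circ d$.

When a Morse flow line escapes downward, Lemma~\ref{lem-gluing} gives the same formula. The outward direction is now $-e_2$. These ends contribute $-\partial\circ\mathcal F$.

\emph{Ends of Types I and II.} Near a branch point approaching the boundary, the cover has the local form
\[
y^2=z^2+t^2,\qquad \operatorname{Im}z\ge0,
\]
with the branch point at $z=it$. At $t=0$ its normalization consists of the sheets $y=\pm z$. The boundary arcs of the smooth covers converge to $y=\pm|z|$. So the limit of the boundary multiloops is obtained by switching the boundary of the normalization. Moreover, the equation $(y-z)(y+z)=t^2$ is the smoothing of the node used in \eqref{eq-node}.

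Let $D$ be the linearized operator on the normalization. Let $z_0\in Z$ denote the distinguished point, which is a branch point on the Type I side and a switching on the Type II side. The two sides lie over $s(z_0)\ge0$ and $s(z_0)\le0$. On both, the positions of all the special points, including $z_0$, carry the complex orientation.

On the Type II side, we start from $\Theta_D$ and apply (O3). At $s(z_0)=0$, the condition that the two strands meet cuts $D$ down to $D^\times$. Since the parameter space is even-dimensional, the isomorphism $|P|\cong|N|\otimes|P'|$ of (O3) is induced by $|D|\cong|N|\otimes|D^\times|$. The resulting $\eta$-orientation is thus obtained by cancelling $|N|$ in
\begin{equation}\label{eq-wall}
|N|\otimes|D^\times|\otimes o_{\bm x}\cong|D|\otimes o_{\bm x}\xrightarrow{\ \Theta_D\ }\eta\xrightarrow{\ \mathsf s\ }|N|\otimes\eta'.
\end{equation}

On the Type I side, the $\eta$-orientation is $\Theta_{D'}$, where $D'$ is the operator on the smoothed curve. Its line extends to the nodal curve by the gluing isomorphism $|D'|\cong|D^\times|$. By Lemma~\ref{lem-switch}(1), this extension is exactly the isomorphism obtained from \eqref{eq-wall}.

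On the wall $s(z_0)=0$ we therefore have the same equations with the same $\eta$-orientation. The remaining switchings and the stable manifold are the same on both sides. The outward normals are opposite and the total weights are equal, so these ends cancel.

What remains is $\mathcal F\circ d-\partial\circ\mathcal F=0$.
\end{proof}

\subsection{The isomorphism}
We use the following form of Viterbo's theorem.

\begin{theorem}[{Abouzaid \cite[Theorem 4.1.1]{Abo15}}]\label{thm-abouzaid}
For every closed manifold $Q$ and every rank one local system $\nu$ on $\Lambda Q$, restricting Floer half-cylinders to their boundary on the zero section induces an isomorphism
\[
SH^*(T^*Q;\nu)\longrightarrow H_{n-*}(\Lambda Q;\eta\otimes\nu).
\]
\end{theorem}

In \cite{Abo15} the shift by $n$ is absorbed into the local system. That system is identified there with the orientation line of an operator on the disc, which is our $\eta$ by Lemma~\ref{lem-theta}. The half-cylinders are oriented by the same gluing. By the usual homotopy argument, the induced map does not depend on the Floer data or on the model for the homology of $\Lambda Q$; compare \cite[\S4.6]{KY}.

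\begin{theorem}\label{thm-iso}
The map $\mathcal F$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-complete}, it suffices to treat the reduction. This counts configurations with $b=\ell=0$. It preserves labels, and so splits over $\sigma\in\mathfrak S_\kappa$.

Fix $\sigma$. The reduced Floer complex is the tensor product, over the cycles of $\sigma$, of ordinary Floer complexes. The reduced multiloop complex computes the homology of a product of loop spaces, with coefficients in the exterior tensor product of the systems $\eta\otimes\nu_\beta$. The map on homology is independent of the pseudo-gradient and of its perturbations, so we may take these to be products. Then the moduli spaces are products, and the map is a tensor product of one-particle maps, up to Koszul signs.

For a cycle of length $m$, rescaling the period from $m$ to $1$ turns the one-particle map into that of Theorem~\ref{thm-abouzaid}. The K\"unneth formula finishes the proof.
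\end{proof}

This proves Theorem~\ref{thm-main}. Together with Proposition~\ref{prop-oriented}, it gives Corollary~\ref{cor-main}(1).

\subsection{Necessity of the twist}

\begin{proposition}\label{prop-vanishing}
The group $SH^*_{\kappa,\unsym}(T^*Q;\beta)$ vanishes if and only if $\beta+w_2(TQ)$ is nonzero on $\pi_2(Q)$.
\end{proposition}

\begin{proof}
Put $L=\eta\otimes\nu_\beta\otimes\Q$. The cohomology of the reduction is a sum of positive tensor powers of $H_*(\Lambda Q;L)$. By Lemma~\ref{lem-complete}, we need only decide when $H_*(\Lambda Q;L)$ vanishes; compare \cite{AFO}.

Suppose that $\beta+w_2$ is nonzero on $a\in\pi_2(Q)=\pi_1(\Omega Q)$. Concatenation with the family of loops $a$ gives a self-homotopy of the identity of $\Omega Q$. By \eqref{eq-monodromy}, $L$ has monodromy $-1$ along each of its tracks. Hence the identity of $H_*(\Omega Q;L)$ equals its negative, and this group is zero. The Serre spectral sequence of $\Omega Q\to\Lambda Q\to Q$ gives $H_*(\Lambda Q;L)=0$.

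Suppose instead that $\beta+w_2$ vanishes on $\pi_2(Q)$. The fundamental group of the component of contractible loops is generated by $\pi_2(Q)$ and by the loops in the subspace $Q$ of constant loops. By \eqref{eq-monodromy}, the monodromy of $L$ is trivial on the former and is $w_1$ on the latter. On this component, $L$ is thus the pullback of the orientation system of $Q$ under evaluation. The constant loops form a retract, so the twisted fundamental class of $Q$ is nonzero in $H_n(\Lambda Q;L)$.
\end{proof}

For example, $SH^*_{\kappa,\unsym}(T^*\C P^2)=0$ for every $\kappa$, whereas the untwisted multiloop homology of $\C P^2$ never vanishes.

\section{Symmetrization}\label{sec-sym}

In this section $M$ is any Liouville domain with $2c_1(M)=0$. A background class may be present, and is omitted from the notation.

\subsection{Systems of labels}\label{sec-labels}
For a partition $\bm\mu$ of $\kappa$, let $C_{\bm\mu}\to S^1$ be the cover whose components have degrees $\mu_1,\mu_2,\dots$. Let $G_{\bm\mu}$ be its automorphism group, of order $N_{\bm\mu}=\kappa!/c_{\bm\mu}$.

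An \emph{end datum} $\mathfrak d$ on $C_{\bm\mu}$ consists of a bounded perturbation of the fixed quadratic Hamiltonian and an almost complex structure. Both are parametrized by $C_{\bm\mu}$ and are generic as in \cite[\S\S2.2--2.3]{KY}. The datum has an ordinary Floer complex $CF(\mathfrak d)$, which is a tensor product over the components. Its cohomology is canonically $\mathsf H_{\bm\mu}$.

An element $g\in G_{\bm\mu}$ acts on $\mathsf H_{\bm\mu}$ by the continuation map $CF(\mathfrak d)\to CF(g^*\mathfrak d)$, followed by the tautological identification $CF(g^*\mathfrak d)\cong CF(\mathfrak d)$. Deck rotations act trivially, since they are connected to the identity through rotations of the circle. So this is the permutation action described in the introduction.

A \emph{system of labels} $I$ consists of nonempty finite sets $I_{\bm\mu}$ and an end datum $\mathfrak d_i$ for each $i\in I_{\bm\mu}$. A label for a cover $C$ of type $\bm\mu$ is a pair $(i,\phi)$, where $\phi\colon C_{\bm\mu}\to C$ is an isomorphism of covers. Put
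\[
SC(I)=\bigoplus_{\bm\mu}\bigoplus_{i\in I_{\bm\mu}}CF(\mathfrak d_i)\hb .
\]
The term $d_0$ of its differential is the ordinary Floer differential. For $b>0$, the term $d_b$ counts curves with labelled ends, with weight $1/(b!\,|I_{\bm\mu'}|N_{\bm\mu'})$ when the output has type $\bm\mu'$. Taking $|I_{\bm\mu}|=1$ gives the partially symmetrized complex. Taking $I_{\bm\mu}$ to be the conjugacy class of type $\bm\mu$ gives the unsymmetrized complex.

The construction of \cite[\S\S2.7--2.12]{KY} applies to every system of labels. Indeed, its space of covers is a disjoint union of copies of the partially symmetrized one, indexed by pairs $(i,i')$. Near a neck there is one branch for each label, all with equal weight. The choice of Floer data and the proofs of transversality and compactness treat these copies and branches separately. They use no relation between the data attached to different $i$.

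The same holds for continuation maps. Given two choices of data for the same sets $I_{\bm\mu}$, one chooses interpolating data and counts rigid curves with the weights above, without dividing by translation. Unbranched covers preserve labels. All Hamiltonians are bounded perturbations of the same quadratic one, so the a priori estimates are those of \cite[\S2.10]{KY}. The reduction of the resulting chain map is the direct sum of the ordinary continuation maps. By Lemma~\ref{lem-complete}, the chain map is a quasi-isomorphism.

\subsection{The two versions}
Fix data defining $SC_{\psym}=SC^*_{\kappa,\psym}(M)$, with end data $\mathfrak d_{\bm\mu}$. Given sets $I_{\bm\mu}$, choose an element $g_i\in G_{\bm\mu}$ for each $i\in I_{\bm\mu}$, and put $\mathfrak d_i=g_i^*\mathfrak d_{\bm\mu}$. The rule $(i,\phi)\mapsto\phi\circ g_i^{-1}$ maps the labels of this system $|I_{\bm\mu}|$-to-one onto the partially symmetrized labels. It respects the end data and the branches at necks. Pulling back the Floer data along it therefore gives regular consistent data for $I$.

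\begin{lemma}\label{lem-split}
For these data there is an isomorphism of complexes
\[
SC(I)\cong SC_{\psym}\oplus U\hb,\qquad
U=\bigoplus_{\bm\mu}CF(\mathfrak d_{\bm\mu})\otimes\Q_0^{I_{\bm\mu}},
\]
where $\Q_0^{I_{\bm\mu}}$ consists of the vectors with coordinate sum zero, and $U\hb$ has differential $d_0$.
\end{lemma}

\begin{proof}
Identify each $CF(\mathfrak d_i)$ with $CF(\mathfrak d_{\bm\mu})\otimes\delta_i$, where the $\delta_i$ form the standard basis of $\Q^{I_{\bm\mu}}$. Put $\bar\delta=|I_{\bm\mu}|^{-1}\sum_i\delta_i$. Every moduli space for $I$ is a copy of a partially symmetrized one. Comparing weights gives
\[
d_0(a\otimes\delta_i)=d_0a\otimes\delta_i,\qquad
d_b(a\otimes\delta_i)=d_b^{\psym}a\otimes\bar\delta\quad(b>0).
\]
Here $\bar\delta$ is taken for the partition of each output. Thus $a\mapsto a\otimes\bar\delta$ embeds $SC_{\psym}$ as a subcomplex, and all $d_b$ with $b>0$ vanish on the complement $U\hb$.
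\end{proof}

\begin{theorem}\label{thm-unsym}
The first isomorphism of Theorem~\ref{thm-structure} holds.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-split} with $|I_{\bm\mu}|=c_{\bm\mu}$ and all $g_i=1$. A continuation map identifies the cohomology of this complex with $SH^*_{\kappa,\unsym}(M)$. The cohomology of $U\hb$ is $H(U)\hb$, which is the stated free module.
\end{proof}

\subsection{The fully symmetrized summand}
Put $\mathsf H^{\sym}=\bigoplus_{\bm\mu}\mathsf H_{\bm\mu}^{\sym}$ and $\mathsf K=\bigoplus_{\bm\mu}\mathsf K_{\bm\mu}$.

\begin{theorem}\label{thm-sym}
There is a splitting of complexes
\[
SC_{\psym}=SC_{\sym}\oplus\mathsf K\hb,
\]
where the second summand has zero differential. On the cohomology of the reductions, it induces the splitting $\mathsf H^{\sym}\oplus\mathsf K$. The complex $SC_{\sym}$ is determined up to quasi-isomorphism by these properties.
\end{theorem}

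\begin{proof}
Take $I_{\bm\mu}=G_{\bm\mu}$. Apply Lemma~\ref{lem-split} twice, first with all $g_i=1$ and then with $g_i=i$. Both complexes are identified with $SC_{\psym}\oplus U\hb$. Let $\mathfrak c$ be a continuation map from the first to the second, and $\mathfrak c'$ one in the opposite direction. On the cohomology of the reductions,
\[
\mathfrak c(a\otimes\delta_g)=ga\otimes\delta_g,\qquad
\mathfrak c'(a\otimes\delta_g)=g^{-1}a\otimes\delta_g .
\]
Let $\Psi\colon SC_{\psym}\to U\hb$ and $\Phi\colon U\hb\to SC_{\psym}$ be the indicated components of $\mathfrak c$ and $\mathfrak c'$. Write $\Psi_*$ and $\Phi_*$ for the induced maps on the cohomology of the reductions. For $a\in\mathsf H_{\bm\mu}$, let $\bar a$ be its average under $G_{\bm\mu}$. The projection to $SC_{\psym}$ sends $\sum a_g\otimes\delta_g$ to $\sum a_g$. Hence
\[
\Psi_*a=\frac1{N_{\bm\mu}}\sum_g(ga-\bar a)\otimes\delta_g,\qquad
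\Phi_*\Psi_*a=a-\bar a .
\]

Choose chain maps $\iota\colon H(U)\to U$ and $p\colon U\to H(U)$ that induce the identity on cohomology. Extending all maps $\hbar$-linearly, define chain maps
\begin{align*}
\Phi_{\mathsf K}&=\Phi\circ\iota\circ\Psi_*\colon\mathsf K\hb\longrightarrow SC_{\psym},\\
\Psi_{\mathsf K}&=\operatorname{pr}_{\mathsf K}\circ\Phi_*\circ p\circ\Psi\colon SC_{\psym}\longrightarrow\mathsf K\hb .
\end{align*}
On the cohomology of the reductions, these are the inclusion of $\mathsf K$ and the projection onto $\mathsf K$. So $\Psi_{\mathsf K}\Phi_{\mathsf K}$ is the identity modulo $\hbar$, and it is invertible by completeness. The splitting follows, with $SC_{\sym}=\ker\Psi_{\mathsf K}$.

Given two such splittings, include the first symmetrized summand into $SC_{\psym}$ and project to the second. This map induces the identity of $\mathsf H^{\sym}$ on the cohomology of the reductions. It is a quasi-isomorphism by Lemma~\ref{lem-complete}.
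\end{proof}

Defining $SH^*_{\kappa,\sym}(M)=H^*(SC_{\sym})$ completes the proof of Theorem~\ref{thm-structure}.

\section{Generation by cotangent fibers}\label{sec-generation}

Let $Q$ be oriented, with background class $w_2(TQ)$. Let $\mathcal A$ be the category $\mathcal W_\kappa(T^*Q)$ of \cite[Section 2]{HTY}, with rational coefficients and completed as in \cite[Section 1]{HKTY}. It is a cohomologically unital $A_\infty$-category with complete morphism complexes. Its objects are $\kappa$-tuples of disjoint Lagrangian branes. Its reduction $\mathcal A_0$ counts unbranched covers, and
\[
\hom_{\mathcal A_0}(L,L')=\bigoplus_{\sigma\in\mathfrak S_\kappa}\bigotimes_iCW^*(L_i,L'_{\sigma(i)}).
\]
The wrapped Floer cohomology of two fibers is the homology of a path space, placed in nonpositive degrees \cite{AS, Abo11}. For a tuple $F$ of fibers we therefore have
\begin{equation}\label{eq-connective}
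H^k\hom_{\mathcal A_0}(F,F)=0\qquad(k>0).
\end{equation}
The proof below uses the weight filtration of \cite{Bon}.

\begin{proof}[Proof of Theorem~\ref{thm-generation}]
In $H^0\operatorname{Tw}\mathcal A_0$, let $\mathcal C[a,b]$ be the class of iterated extensions of the objects $F[k]$ with $a\le k\le b$. For $a>b$, it consists of the zero objects.

By \eqref{eq-connective}, every triangle $F[k']\to Y\to F[k]$ with $k\le k'$ splits. We may therefore reorder an iterated extension so that the smallest shifts come first. For $Y\in\mathcal C[a,b]$ with $a\le b$, this gives a triangle
\begin{equation}\label{eq-weight}
F[a]^{\oplus r}\xrightarrow{\ f_0\ }Y\longrightarrow Y',\qquad Y'\in\mathcal C[a+1,b].
\end{equation}
Also by \eqref{eq-connective}, the complex $\hom(F[a],Y)$ has no cohomology in positive degrees.

Let $X\in\operatorname{Tw}\mathcal A$ have reduction $Y\in\mathcal C[a,b]$. We show by induction on $b-a$ that $X$ is generated by $F$. If $a>b$, then $\hom(X,X)$ is acyclic by Lemma~\ref{lem-complete}, so $X$ is a zero object.

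Otherwise, we lift the map $f_0$ of \eqref{eq-weight} to a cocycle, one order in $\hbar$ at a time. The obstruction at order $\hbar^j$ lies in
\[
H^{1+j(n-2)}\hom(F[a]^{\oplus r},Y),
\]
which vanishes because $n\ge2$. By completeness we obtain a closed morphism $f\colon F[a]^{\oplus r}\to X$ that reduces to $f_0$. The cone of $f$ has reduction $Y'$, so it is generated by $F$. Hence so is $X$.
\end{proof}

It remains to explain the condition at $\hbar=0$. The summands with $\sigma=\mathrm{id}$ form a subcategory of $\mathcal A_0$. This is the wrapped Fukaya category of $(T^*Q)^\kappa$, formed with product branes and split Floer data. The K\"unneth theorem identifies it with a full subcategory of $\mathcal W(T^*Q)^{\otimes\kappa}$. For two factors see \cite{Gan, Gao, GPS}; we do not reprove it for $\kappa$ factors.

By \cite[Theorem 1.1]{Abo11}, every object of $\mathcal W(T^*Q)$ is quasi-isomorphic to a twisted complex of shifts of any given fiber. Granting the K\"unneth identification, we may apply this in each factor, and every object of $\mathcal A_0$ is generated by $F$. Theorem~\ref{thm-generation} then shows that $F$ generates $\mathcal A$.

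\end{document}
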